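\documentclass{siamltex}
\usepackage{amsfonts,amsmath}

\def\eps{\varepsilon}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\bigo{{\mathcal O}}
\def\iu{\mathrm{i}}
\def\one{\mathbf 1}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dg}{\mathrm{diag}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\title{Stability and limit cycles of rank-$1$ matrix differential equations
for structured eigenvalue optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank-1 differential equation of Guglielmi, Lubich and Sicilia for structured
eigenvalue optimization is known to converge locally to a strong minimum when the
projection onto the structure is a diffeomorphism on the rank-1 matrices. Here both
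hypotheses are removed. For every linear structure and every analytic objective, a
regular stationary point is stable if and only if it yields a local minimizer on the
ball of structured perturbations, and then all nearby solutions converge to local
minimizers. For structures of $n\times n$ matrices of real dimension greater than $2n$,
the ball can be replaced by the sphere, and the exponential rate at a strong minimum
equals that of the gradient system. The threshold $2n$ is sharp. Global convergence is
shown to be false: for the pseudospectral abscissa of a real matrix under perturbations
with its own sparsity pattern, the solution issuing from the negative free gradient can
tend to an attracting periodic orbit.
\end{abstract}

\section{Introduction}

We study the long-time behavior of a differential equation that optimizes an eigenvalue
of a matrix under perturbations of given norm from a linear space $\cS$. Such problems
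form the inner iteration in the computation of structured distances to instability and
to singularity; see \cite{GL,NP}. Their optimizers are projections onto $\cS$ of rank-1
matrices. For this reason Guglielmi, Lubich and Sicilia \cite{GLS} replaced the gradient
system on the unit sphere of $\cS$ by a differential equation on the rank-1 manifold,
which needs the storage of two vectors only but is no longer a gradient system.

Their main result \cite[Theorem 4.4]{GLS} gives local exponential convergence, with
monotone decay of the functional, under two assumptions: the projection onto $\cS$ maps
the complex rank-1 manifold diffeomorphically onto its image, and the Hessian at the
minimizer is positive definite. They also report monotone convergence in all their
experiments that start from the negative free gradient, and leave this unexplained. The
local argument was carried over to equations of higher rank in \cite{GS1,GS2}. The recent
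account in \cite[Section 2.1]{GGPS} still rests on \cite[Theorem 4.4]{GLS}, and we know
of no stronger result.

The first assumption is restrictive. It requires $\dim\cS\ge 4n-2$. It fails for every
sparsity pattern with a zero position $(i,j)$, since all multiples of $e_ie_j^\top$
project to $0$, and for every space of real matrices, since $Y$ and $\overline Y$ have
the same projection. For a real structure and a real stationary point $Y_\star$ it fails
even locally, along the line $(1+\iu t)Y_\star$.

In this article we characterize the stable regular stationary points for an arbitrary
structure, without either assumption. We then show that the local result has no global
counterpart: from the negative free gradient, both monotonicity and convergence can fail.
The characterization is modeled on the theorem of Absil and Kurdyka \cite{AK} for analytic
gradient systems. Its proof uses the length estimate of {\L}ojasiewicz (see \cite{AMA}),
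applied to a perturbed functional, a device known from second-order systems \cite{HJ}.

Section~\ref{sec:problem} recalls the problem and the two differential equations.
Section~\ref{sec:local} contains the local theory, and in Section~\ref{sec:global} we
construct the periodic orbit. Section~\ref{sec:ex} gives two small examples, which show
that the local theorem is sharp and that monotonicity can be lost.

\section{Problem description}\label{sec:problem}

The setting is that of \cite{GLS}. Let $n\ge2$, $A\in\C^{n,n}$, $\eps>0$, and let
$\cS\ne\{0\}$ be a real-linear subspace of $\C^{n,n}$. All dimensions are real
dimensions. We use the inner product $(X,Z)=\Re\mathrm{tr}(X^*Z)$ and the Frobenius norm
$\|\cdot\|$. We write $\Pi$ for the orthogonal projection onto $\cS$, and $\cS_1$ and
$\cS_{\le1}$ for the unit sphere and the closed unit ball of $\cS$.

\subsection{The functional and its gradient system}
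For a smooth function $f:\C\to\R$ and a target eigenvalue $\lambda$, for instance the
rightmost one, the functional to be minimized on $\cS_1$ is
\[
F(E)=f\bigl(\lambda(A+\eps E)\bigr).
\]
Near the matrices under consideration, the target eigenvalue is assumed to be simple and
to depend continuously on the matrix. Let $x,y$ be left and right unit eigenvectors with
$x^*y>0$, and $\kappa=1/(x^*y)$. By \cite[Section 2.2]{GLS}, the gradient of $F$ in
$\C^{n,n}$ is $\eps\kappa G$, with the free gradient
\[
G(E)=2f_{\overline\lambda}\,xy^* .
\]
Both $F$ and $G$ are smooth, and they are real analytic if $f$ is. We put
\[
\mu(E)=(G(E),E),\qquad r(E)=\Pi G(E)-\mu(E)E .
\]
The gradient of $F$ on $\cS_1$ is then $\eps\kappa r$, and the constrained gradient
system is
\begin{equation}\label{grad}
\dot E=-r(E).
\end{equation}

\subsection{The rank-1 differential equation}
Let $\cM_1$ be the manifold of complex rank-1 matrices. The orthogonal projection onto
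its tangent space at $Y=\rho uv^*$, with $\rho>0$ and $\|u\|=\|v\|=1$, is
$P_YZ=Z-(I-uu^*)Z(I-vv^*)$. The equation of \cite{GLS} reads
\begin{equation}\label{ode}
\dot Y=-P_YG(E)+(P_YG(E),E)\,Y,\qquad E=\Pi Y .
\end{equation}
It is posed on $\cN=\{Y\in\cM_1:\|\Pi Y\|=1\}$, an analytic manifold of dimension $4n-3$.
The initial value used in \cite{GLS} is, after normalization,
\begin{equation}\label{Y0}
Y^0=-G(0)/\|\Pi G(0)\| .
\end{equation}

\subsection*{Stationary points}
We call a stationary point $Y_\star\in\cN$ of \eqref{ode} {\em regular} if
$P_{Y_\star}G(E_\star)\ne0$, where $E_\star=\Pi Y_\star$. This condition is also imposed
in \cite[Theorem~4.4]{GLS}. By \cite[Theorem 3.1]{GLS}, the regular stationary points are
the points of $\cN$ with
\begin{equation}\label{stat}
G(E_\star)=\mu_\star Y_\star,\qquad \mu_\star=\mu(E_\star)\ne0,
\end{equation}
and $\Pi$ maps them bijectively onto the stationary points of \eqref{grad} with
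$\Pi G\neq0$.

The operator $\cH=r'(E_\star)$ on $T_{E_\star}\cS_1$ is the Riemannian Hessian of $F$
divided by $\eps\kappa$, so it is symmetric. Let $\theta$ be its smallest eigenvalue
($\theta=\infty$ if $\dim\cS=1$). We call $E_\star$ a {\em strong minimum} if $\theta>0$.
Near $E_\star$ the radial derivative of $F$ has the sign of $\mu_\star$. Hence $E_\star$
is a local minimizer on the ball $\cS_{\le1}$ if and only if it is a local minimizer on
$\cS_1$ and $\mu_\star<0$.

\section{Local convergence for an arbitrary structure}\label{sec:local}

After stating the result we prove three lemmas, from which it is then deduced.

\subsection{Statement of the local convergence result}

\begin{theorem}[Stability and local convergence]\label{thm:local}
Let $\cS$ be any structure space and let $Y_\star$ be a regular stationary point of
\eqref{ode}.
\begin{itemize}
\item[\rm(a)] The Jacobian of \eqref{ode} at $Y_\star$ has only real eigenvalues, and the
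largest is $\max(\mu_\star,-\theta)$. Thus $Y_\star$ is exponentially stable if and only
if $E_\star$ is a strong minimum and $\mu_\star<0$.
\item[\rm(b)] Let $f$ be real analytic. Then $Y_\star$ is Lyapunov stable if and only if
$E_\star$ is a local minimizer of $F$ on $\cS_{\le1}$. In this case every solution that
starts sufficiently close to $Y_\star$ converges to a regular stationary point, whose
projection is a local minimizer with the value $F(E_\star)$. Moreover, $F(E(t))$ is
nonincreasing for all sufficiently large $t$.
\item[\rm(c)] If $\dim\cS>2n$, then $\theta\le-\mu_\star$. Hence the largest eigenvalue
in {\rm(a)} is $-\theta$, as for \eqref{grad}, the condition $\mu_\star<0$ can be omitted
in {\rm(a)}, and $\cS_{\le1}$ can be replaced by $\cS_1$ in {\rm(b)}.
\item[\rm(d)] If $\Pi$ is injective on $T_{Y_\star}\cN$, then $\frac d{dt}F(E(t))\le0$
throughout a neighborhood of $Y_\star$.
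\end{itemize}
\end{theorem}

Under the diffeomorphism assumption of \cite{GLS}, the hypotheses of (c) and (d) both
hold, so that \cite[Theorem 4.4]{GLS} is a special case. The usual objectives
$\pm\Re\lambda$ and $\pm|\lambda|^2$ are analytic. In Section~\ref{sec:ex} we show that
(c) fails for $\dim\cS=2n$ and that the restriction to large $t$ in (b) is needed.

For small $\eps$, the initial value \eqref{Y0} lies in the domain of attraction.

\begin{proposition}[Small perturbation size]\label{prop:small}
Let the target eigenvalue of $A$ be simple and $\Pi G(0)\ne0$. For all sufficiently small
$\eps$, the functional $F$ has a unique global minimizer on $\cS_1$. It is a strong
minimum, and $E(t)$ converges to it exponentially if $Y(0)=Y^0$.
\end{proposition}

\subsection{Basic lemmas}
We work in a small neighborhood of $Y_\star$ in $\cN$, with generic positive constants
$C$ and $c$. Instead of the distance to $Y_\star$ we use the residual
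\[
R(Y)=G(E)-\mu(E)Y .
\]
It vanishes at $Y_\star$, and $\Pi R=r$, so that $\|r\|\le\|R\|$. The first lemma refines
the estimate $P_YG-G=\bigo(\|Y-Y_\star\|^2)$ of \cite[Lemma 4.5]{GLS}.

\begin{lemma}[Residual form]\label{lem:res}
We have $\|G-P_YG\|\le\|R\|^2/\|G\|$, and along solutions of \eqref{ode},
\begin{equation}\label{res}
\dot Y=-R+\bigo(\|R\|^2),\qquad
\dot F=-\eps\kappa\|r\|^2+\bigo(\|r\|\,\|R\|^2).
\end{equation}
For every $C_0$ there is a neighborhood of $Y_\star$ in which
\begin{equation}\label{cone}
\|\dot Y\|\le C_0\|\dot E\|\quad\text{implies}\quad\dot F\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $D=G-P_YG=(I-uu^*)G(I-vv^*)$. Since $G$ has rank 1,
\[
\|G\|\,\|D\|=\|(I-uu^*)G\|\,\|G(I-vv^*)\|=\|(I-uu^*)R\|\,\|R(I-vv^*)\|\le\|R\|^2 .
\]
Now \eqref{res} follows from $\dot Y=-R+D-(D,E)Y$ and $\dot F=\eps\kappa(r,\Pi\dot Y)$.
The hypothesis in \eqref{cone} gives $\|R\|\le C_0\|r\|+C\|R\|^2$, hence
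$\|R\|\le2C_0\|r\|$ near $Y_\star$. Then
$\dot F\le-\eps\kappa\|r\|^2+C\|r\|^3\le0$.
\end{proof}

\begin{lemma}[Linearization]\label{lem:lin}
There is a linear map $\cB:T_{E_\star}\cS_1\to T_{Y_\star}\cN$ such that the Jacobian
$\cJ$ of \eqref{ode} at $Y_\star$ and the operator $\cH$ are
\begin{equation}\label{JH}
\cJ=\mu_\star I-\cB\Pi,\qquad \cH=\Pi\cB-\mu_\star I .
\end{equation}
The quadratic form of the symmetric operator $\Pi\cB$ vanishes on a subspace of
$T_{E_\star}\cS_1$ of codimension at most $2n-1$.
\end{lemma}

\begin{proof}
With $G'=G'(E_\star)$, put $\cB V=G'V-(G'V,E_\star)Y_\star$. As $G$ takes values in
$\cM_1$, \eqref{stat} shows that $G'V\in T_{Y_\star}\cM_1$. Also $(\cB V,E_\star)=0$, so
$\cB V\in T_{Y_\star}\cN$. For $V\in T_{E_\star}\cS_1$ we have $(G(E_\star),V)=0$, and
hence $\mu'(E_\star)V=(G'V,E_\star)$. It follows that $R'(Y_\star)=\cB\Pi-\mu_\star I$
and $r'(E_\star)=\Pi\cB-\mu_\star I$. By \eqref{res}, $\cJ=-R'(Y_\star)$.

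Let $y$ be the right eigenvector at $E_\star$. The space $\{V\in\cS:Vy=0\}$ has
codimension at most $2n$ in $\cS$. For $V$ in this space, the target eigenvalue of
$A+\eps(E_\star+tV)$ is constant for small $t$, so that $(G(E_\star+tV),V)=0$. At $t=0$
this gives $(E_\star,V)=0$. The space therefore lies in $T_{E_\star}\cS_1$, with
codimension at most $2n-1$. Differentiation at $t=0$ gives $(\Pi\cB V,V)=(G'V,V)=0$.
\end{proof}

The functional $F$ need not decrease near $Y_\star$, but a small correction of it does.

\begin{lemma}[Lyapunov function]\label{lem:lyap}
Let $\mu_\star<0$. For a sufficiently small $\sigma>0$, the function
$L(Y)=F(\Pi Y)+\sigma\|R(Y)\|^2$ satisfies, near $Y_\star$,
\begin{equation}\label{lyap}
\dot L\le-c\|R\|^2,\qquad \|\nabla L\|\le C\|R\|,
\end{equation}
where $\nabla L$ is the gradient on $\cN$.
\end{lemma}

\begin{proof}
Since $G$ and $\mu$ depend on $E$ only, and $\dot E=-r+\bigo(\|R\|^2)$, we have
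\[
\dot R=\dot G-\dot\mu Y-\mu\dot Y=\mu R+\bigo(\|r\|+\|R\|^2).
\]
We may assume $2\mu\le\mu_\star$ and $\sigma\le1$. As $\kappa\ge1$, \eqref{res} yields,
with $C$ independent of $\sigma$,
\begin{align*}
\dot L&\le-\eps\|r\|^2+\sigma\mu_\star\|R\|^2+\sigma C\|r\|\,\|R\|+C\|R\|^3\\
&\le\Bigl(\sigma\mu_\star+\frac{\sigma^2C^2}{4\eps}+C\|R\|\Bigr)\|R\|^2 .
\end{align*}
The first inequality in \eqref{lyap} follows by choosing $\sigma$, and then the
neighborhood, small. The second follows from
$L'Z=\eps\kappa(r,\Pi Z)+2\sigma(R,R'Z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
{\em Parts {\rm(a)}, {\rm(c)} and {\rm(d)}.}
The operators $\cB\Pi$ and $\Pi\cB$ have the same nonzero eigenvalues, with the same
algebraic multiplicities. These are real, and by Lemma~\ref{lem:lin} at most $2n-1$ of
them are positive. Since $2n-1<4n-3$, the operator $\cB\Pi$ has a nonpositive eigenvalue.
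Its smallest eigenvalue is therefore $\min(0,\theta+\mu_\star)$, and \eqref{JH} gives (a).
If $\dim\cS>2n$, the subspace in Lemma~\ref{lem:lin} is nonzero, so
$\theta+\mu_\star\le0$. At a local minimizer on $\cS_1$ we have $\theta\ge0$, and thus
$\mu_\star<0$. This gives (c). Under the hypothesis of (d), $\Pi$ is bounded below on
$T_Y\cN$ uniformly for $Y$ near $Y_\star$, so \eqref{cone} applies.

\smallskip
{\em Part {\rm(b)}: minimality implies stability and convergence.}
Put $F_\star=F(E_\star)=L(Y_\star)$. Whenever $\mu_\star<0$, the gradient inequality of
{\L}ojasiewicz \cite{Loj} for the analytic function $L$ gives $\vartheta\in(0,\frac12]$
such that, near $Y_\star$,
\begin{equation}\label{loj}
|L-F_\star|^{1-\vartheta}\le C\|\nabla L\|\le C\|R\| .
\end{equation}
Let $E_\star$ be a local minimizer on $\cS_{\le1}$. Then $\mu_\star<0$ and
$L\ge F_\star+\sigma\|R\|^2$, so the points with $L=F_\star$ are stationary. At the other
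points, \eqref{res}, \eqref{lyap} and \eqref{loj} give
\[
-\frac d{dt}(L-F_\star)^\vartheta\ge c\,(L-F_\star)^{\vartheta-1}\|R\|^2\ge c\|\dot Y\| .
\]
As long as a solution stays in the neighborhood, its length is thus at most
$C(L(Y(0))-F_\star)^\vartheta$, which tends to $0$ as $Y(0)\to Y_\star$. This proves
stability and convergence to a stationary point $Y_\infty$. By \eqref{lyap},
$R(Y_\infty)=0$, so $Y_\infty$ is regular, and by \eqref{loj}, $F(\Pi Y_\infty)=F_\star$.
Hence $\Pi Y_\infty$ is also a local minimizer.

\smallskip
{\em Part {\rm(b)}: stability implies minimality.}
Let $Y_\star$ be stable. By (a), $\mu_\star<0$ and $\theta\ge0$. A solution that starts
close to $Y_\star$ with $L<F_\star$ would stay in the neighborhood and, by \eqref{lyap}
and \eqref{loj}, would satisfy $\dot L\le-c$ for all $t$, which is impossible. Hence
\begin{equation}\label{Lmin}
L\ge F_\star\quad\text{near }Y_\star .
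\end{equation}
This concerns only projections of rank-1 matrices, and we have to pass to all of $\cS_1$.
For $E\in\cS_1$ near $E_\star$ let $Y(E)=-G(E)/\|\Pi G(E)\|\in\cN$, so that
$Y(E_\star)=Y_\star$, and let $E^+=\Pi Y(E)$. From $\Pi G=\mu E+r$ and $\mu<0$ we see
that $E^+-E$ and $\|\Pi G(E)\|+\mu(E)$ are $\bigo(\|r(E)\|)$. Therefore
$F(E^+)=F(E)+\bigo(\|r(E)\|^2)$ and
\[
R(Y(E))=G(E^+)-G(E)-\bigl(\mu(E^+)+\|\Pi G(E)\|\bigr)Y(E)=\bigo(\|r(E)\|).
\]
With \eqref{Lmin} we obtain a constant $C_1$ such that
\begin{equation}\label{Fmin}
F(E)+C_1\|r(E)\|^2\ge F_\star\quad\text{for all $E\in\cS_1$ near $E_\star$.}
\end{equation}
Put $\eta=\eps^2/(4C_1)$. Since $\theta\ge0$, we have
$F(E)\ge F_\star-\frac\eta4\|E-E_\star\|^2$ on a compact neighborhood of $E_\star$ in
$\cS_1$. Suppose that $E_j\to E_\star$ in $\cS_1$ with $F(E_j)<F_\star$, and let
$\widehat E_j$ minimize $F(E)+\eta\|E-E_j\|^2$ on this neighborhood. Then
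\[
F(\widehat E_j)+\eta\|\widehat E_j-E_j\|^2\le F(E_j)<F_\star .
\]
This implies $\|\widehat E_j-E_j\|<\frac12\|\widehat E_j-E_\star\|$, and so
$\widehat E_j\to E_\star$. For large $j$ the minimizer is thus interior, which gives
$\eps\|r(\widehat E_j)\|\le2\eta\|\widehat E_j-E_j\|$. Hence
$C_1\|r(\widehat E_j)\|^2\le\eta\|\widehat E_j-E_j\|^2$, and $\widehat E_j$ violates
\eqref{Fmin}. So $E_\star$ is a local minimizer on $\cS_1$, and on $\cS_{\le1}$ because
$\mu_\star<0$.

\smallskip
{\em Part {\rm(b)}: monotonicity for large $t$.}
Consider one of the convergent solutions found above, and rename its limit $Y_\star$. By
(a), the eigenvalues of $\cJ$ are real and nonpositive. On the generalized kernel of
$\cJ$ the operator $\cB\Pi=\mu_\star I-\cJ$ is invertible, so $\Pi$ is injective there.
Since $\Pi\cJ=-\cH\Pi$ with $\cH$ symmetric, the generalized kernel equals $\ker\cJ$.

In a chart, the velocity $w$ of the solution satisfies $\dot w=(\cJ+o(1))w$. Write
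$w=w_0+w_-$, with $w_0\in\ker\cJ$ and $w_-$ in the spectral subspace of the negative
eigenvalues. In a suitable Euclidean norm,
\[
|\dot w_0|=o(|w|),\qquad \tfrac d{dt}|w_-|\le-c|w_-|+o(|w|).
\]
Choose $\delta>0$ so small that $\Pi$ is bounded below on the cone
$|w_-|\le\delta|w_0|$. For large $t$, the velocity cannot leave this cone. If it lies in
the cone from some time on, then \eqref{cone} gives $\dot F\le0$ for large $t$.

Otherwise $|w|\le C|w_-|$ for all large $t$, and the solution converges exponentially. It
then lies on the strong stable manifold of $Y_\star$, which is analytic \cite{Kel}. On
this manifold the linearization has negative real eigenvalues $-\omega_j$. By the
Poincar\'e--Dulac theorem \cite[Chapter 5]{Arn}, an analytic change of variables removes
all nonresonant terms, and the components of a solution then take the form
$p_j(t)e^{-\omega_jt}$ with polynomials $p_j$. Inserting these into the Taylor series of
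the analytic function $\dot F$ gives, for large $t$, an absolutely convergent series
$\sum_\omega q_\omega(t)e^{-\omega t}$ with polynomials $q_\omega$ and a discrete set of
exponents $\omega>0$. Either all $q_\omega$ vanish or the first nonzero term dominates.
So $\dot F$ is eventually zero or of one sign. Since $F(E(t))\ge F_\star$ and
$F(E(t))\to F_\star$, that sign is negative. \qed

\subsection{Proof of Proposition~\ref{prop:small}}
The vector field \eqref{ode} is smooth in $\eps$ up to $\eps=0$, where $G\equiv G(0)$.
For $\eps=0$, the point $Y^0$ is stationary and $\cB=0$ in \eqref{JH}, so
$\cJ=-\|\Pi G(0)\|\,I$. For small $\eps$, $Y^0$ therefore lies in the domain of
attraction of a nearby exponentially stable, regular stationary point $Y_\star$. As
$\eps\to0$, the function $(F(E)-F(0))/\eps$ converges in $C^2(\cS_1)$ to a positive
multiple of $(G(0),E)$, whose only minimizer $\Pi Y^0$ is nondegenerate. Hence $F$ has
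exactly one critical point near $\Pi Y^0$, which is a strong minimum and the unique global
minimizer. It must be $\Pi Y_\star$. \qed

\section{Failure of global convergence}\label{sec:global}

For analytic $f$, a solution of the gradient system \eqref{grad} converges whenever the
target eigenvalue stays separated from the others \cite{AMA}. We now show that this is
false for \eqref{ode}, even for a sparsity structure and the initial value \eqref{Y0}.

\subsection{Statement of the result}
By an {\em attracting cycle} we mean a nonconstant periodic orbit whose Floquet
multipliers, apart from one simple multiplier $1$, lie in the open unit disk.

\begin{theorem}[An attracting cycle]\label{thm:cycle}
There is a matrix $A\in\R^{51,51}$ with the following property. Let $\cS$ be the space of
real matrices with the sparsity pattern of $A$, let $\eps=1$ and $f=-\Re\lambda$, and let
the target be the rightmost eigenvalue. Then \eqref{ode}, restricted to real matrices,
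has an attracting cycle on which $E$ is not constant, and the solution with $Y(0)=Y^0$
tends to this cycle. In particular, $E(t)$ does not converge.

For $A$ and along this solution, the target eigenvalue is real and simple, and it exceeds
the real parts of all other eigenvalues by at least $\frac12$. These properties persist
under small real changes of the nonzero entries of $A$ and of $Y(0)\in\cN$.
\end{theorem}

Scaling $A$ gives the same result for any $\eps>0$. The construction fixes several small
or large parameters one after the other; we do not give numerical values for them.

\subsection{Three auxiliary systems}
We use the following standard facts on smooth vector fields.
\begin{itemize}
\item[(P1)] An attracting cycle persists under $C^1$-small perturbations. If a solution
tends to it, then solutions of the perturbed system with nearby initial values stay near
the closure of that trajectory and tend to the perturbed cycle.
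\item[(P2)] If $\dot a=g(a)$ has an attracting cycle, then so does $\dot a=g(a)$,
$\dot b=h(a)-b$, and every solution with $a(0)$ on the old cycle tends to the new one. The
system $\dot a=\tilde g(a,b)$, $\dot b=-b$ with $\tilde g(a,0)=g(a)$ also has an
attracting cycle.
\item[(P3)] If $\dot a=g(a,h(a))$ has an attracting cycle, then for large $\Lambda$ so
does $\dot a=g(a,b)$, $\dot b=-\Lambda(b-h(a))+\tilde h(a,b)$.
\end{itemize}
Fact (P1) follows from the Poincar\'e map and (P2) from the block triangular form of the
monodromy matrix. Fact (P3) follows from (P1) on the attracting slow manifold of Fenichel
\cite{Fen}.

The oscillation originates in the following lemma, where it is a perturbation of the
rotating solution of a Stuart--Landau equation.

\begin{lemma}[A quadratic system]\label{lem:one}
There are a symmetric $H_0\in\R^{4,4}$ and a homogeneous quadratic map $Q:\R^4\to\R^4$
such that the following system has an attracting cycle:
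\begin{equation}\label{sys1}
\dot z=H_0z+\nabla\bigl(z^\top Q(z)\bigr)-Q(z-s),\qquad \dot s=z-s .
\end{equation}
\end{lemma}

\begin{proof}
Identify $\R^4$ with $\C^2$. For $\nu,\Lambda>0$ and $\gamma=-1-\iu/2$ let
\[
H_0z=(z_1/\nu,\,-\Lambda z_2),\qquad
Q(z)=(\Lambda/\nu)^{1/2}\,(\bar z_1z_2,\ \gamma z_1^2).
\]
The cubic form in \eqref{sys1} is $(\Lambda/\nu)^{1/2}\,\Re((1+\gamma)z_1^2\bar z_2)$,
with gradient $(\Lambda/\nu)^{1/2}(\iu\bar z_1z_2,(1+\gamma)z_1^2)$. Replacing $z_2,s_2$
by $(\nu\Lambda)^{-1/2}z_2$, $(\nu\Lambda)^{-1/2}s_2$ turns \eqref{sys1} into
\begin{align*}
\nu\dot z_1&=z_1+\iu\bar z_1z_2-(\bar z_1-\bar s_1)(z_2-s_2),\\
\dot z_2&=-\Lambda\bigl(z_2-z_1^2-2\gamma z_1s_1+\gamma s_1^2\bigr),\qquad
\dot s_j=z_j-s_j\quad(j=1,2).
\end{align*}
By (P3) it suffices to find, for one $\nu>0$, an attracting cycle of the reduced system
in which $z_2=z_1^2+2\gamma z_1s_1-\gamma s_1^2$.

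This system is invariant under $(z_j,s_j)\mapsto e^{\iu j\varphi}(z_j,s_j)$. In the time
$t/\nu$ and in a frame rotating with frequency $\omega$, it reads
\begin{equation}\label{rot}
\begin{aligned}
z_1'&=(1-\iu\omega)z_1+\iu\bar z_1z_2-(\bar z_1-\bar s_1)(z_2-s_2),\\
s_j'&=-\iu j\omega s_j+\nu(z_j-s_j).
\end{aligned}
\end{equation}
For $\nu=0$ there is the equilibrium $z_1=1$, $s=0$ with $\omega=1$. The derivative of
the right-hand side with respect to $(z_1,\omega,s)\in\R\times\R\times\C^2$ is block
triangular and invertible there. So the equilibrium continues to small $\nu$, with
$\omega=1+\bigo(\nu)$, and it represents a periodic orbit.

Let $a,b,c$ be the variations of $z_1,s_1,s_2$, and let $k=\iu-1$. At $\nu=0$ the
variation of $z_2$ is $2a+2\gamma b$, and the linearization is
\[
a'=k(a+\bar a)+(3-\iu)b+\bar b+c,\qquad b'=-\iu b,\qquad c'=-2\iu c .
\]
Its eigenvalues $0,-2,\pm\iu,\pm2\iu$ are simple. The eigenvalue $0$ persists, by the
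symmetry. We complexify, so that $\bar a,\bar b,\bar c$ become independent variables
$\tilde a,\tilde b,\tilde c$. By the equation for $s_j$ in \eqref{rot}, the eigenvalue
near $-\iu j$ equals
\[
-\iu j\omega+\nu\bigl(\chi_j-1+o(1)\bigr),
\]
where $\chi_j$ is the variation of $z_j$ in the unperturbed eigenvector, normalized so
that the variation of $s_j$ is $1$. Put $\Sigma=a+\tilde a$. For $j=1$ we have $b=1$,
$\tilde b=c=\tilde c=0$, and
\[
-\iu a=k\Sigma+3-\iu,\quad-\iu\tilde a=\bar k\Sigma+1,\qquad\text{so}\quad
\Sigma=\frac{9+2\iu}5,\quad\chi_1=a=\frac{-2+4\iu}5 .
\]
For $j=2$ we have $c=1$, $b=\tilde b=\tilde c=0$, and
\[
-2\iu a=k\Sigma+1,\quad-2\iu\tilde a=\bar k\Sigma,\qquad\text{so}\quad
\Sigma=\frac1{2-2\iu},\quad\chi_2=2a=\frac\iu2 .
\]
In both cases $\Re\chi_j<1$. For small $\nu>0$ all five nonzero eigenvalues thus have
negative real part, and the periodic orbit is an attracting cycle.
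\end{proof}

In the rest of this section, products and squares of vectors are taken entrywise, and
$\one=(1,\dots,1)^\top$.

\begin{lemma}[Entrywise nonlinearities]\label{lem:two}
There are a symmetric $H\in\R^{24,24}$ and an invertible skew-symmetric $K\in\R^{24,24}$
such that the following system has an attracting cycle:
\begin{equation}\label{sys2}
\dot w=Hw-\nabla\bigl(w^\top(Kw)^2\bigr)+(Kw-d)^2,\qquad \dot d=Kw-d .
\end{equation}
\end{lemma}

\begin{proof}
The squares of the ten linear forms $z_i$ and $z_i+z_j$ $(i<j)$ span the quadratic forms
on $\R^4$. Hence the map of Lemma~\ref{lem:one} can be written as $Q(z)=C^\top(Dz)^2$
with $C,D\in\R^{10,4}$ and $D$ injective. After rescaling $D$ we have $\|C\|<1$. With
$U_0=(I-\frac12C^\top C)^{1/2}$ and $T=DU_0^{-1}$, put
\[
U=\begin{pmatrix}U_0\\-C/2\\-C/2\end{pmatrix},\quad
K=\begin{pmatrix}0&-T^\top&T^\top\\T&0&0\\-T&0&0\end{pmatrix},\quad\text{so that}\quad
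KU=\begin{pmatrix}0\\D\\-D\end{pmatrix}.
\]
Then $U^\top U=I$ and $U^\top(KUz)^2=-Q(z)$. Let $H=UH_0U^\top-\Lambda(I-UU^\top)$, with a
new parameter $\Lambda$. System \eqref{sys2} has the form in (P3), with the fast variable
$(I-UU^\top)w$. Its reduced system, in which $w=Uz$, is
\[
\dot z=H_0z+\nabla\bigl(z^\top Q(z)\bigr)+U^\top(KUz-d)^2,\qquad\dot d=KUz-d .
\]
Write $d=KUs+d_\perp$ with $d_\perp$ orthogonal to the range of $KU$. Then
$\dot d_\perp=-d_\perp$, and for $d_\perp=0$ we obtain \eqref{sys1}. By (P2) and (P3),
\eqref{sys2} has an attracting cycle for large $\Lambda$. As $24$ is even, an arbitrarily
small skew-symmetric perturbation makes $K$ invertible, and (P1) applies.
\end{proof}

\begin{lemma}[Equations for two factors]\label{lem:three}
There are $N,B\in\R^{24,24}$ such that
\begin{equation}\label{sys3}
\dot p=(I-N^\top\Omega)^{-1}\one-p,\quad\ \dot q=(I-N\Omega)^{-1}\one-q,\quad\
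\Omega=\dg(pq-\one),
\end{equation}
has an attracting cycle on which $\Omega$ is not constant. For $\Omega$ on this cycle,
and also for $\Omega=-I$, all eigenvalues of $(I-\Omega N)B$ have positive real part.
\end{lemma}

\begin{proof}
Let $N=\delta^{-1}K+\frac12(H+I)$ with small $\delta>0$. For positive vectors $p,q$ we
introduce coordinates $w,d$ by $pq=\one+\delta^2w$ and $q-p=2\delta d$. For bounded
$(w,d)$ we have $p=\one-\delta d+\bigo(\delta^2)$ and $q=\one+\delta d+\bigo(\delta^2)$.
The vectors $\xi_-=(I-N^\top\Omega)^{-1}\one$ and $\xi_+=(I-N\Omega)^{-1}\one$ satisfy
\[
\xi_\pm=\one\pm\delta Kw+\delta^2\Bigl(\tfrac12(H+I)w+K\bigl(w(Kw)\bigr)\Bigr)
+\bigo(\delta^3),
\]
with remainders analytic in $(\delta,w,d)$. We insert this into
\[
2\delta\dot d=\xi_+-\xi_--2\delta d,\qquad
\delta^2\dot w=\xi_-\xi_+-pq-(\xi_--p)(\xi_+-q)
\]
and obtain $\dot d=Kw-d+\bigo(\delta)$ and
\[
\dot w=Hw+2K\bigl(w(Kw)\bigr)-(Kw)^2+(Kw-d)^2+\bigo(\delta).
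\]
At $\delta=0$ this is \eqref{sys2}, so (P1) gives an attracting cycle for small $\delta$.
On it $\Omega$ is not constant, since otherwise $p$ and $q$ would converge by
\eqref{sys3}.

Take $B=I-K$. On the cycle, $(I-\Omega N)B=B+\bigo(\delta)$, and $B$ has the symmetric
part $I$. For $\Omega=-I$ we have $\delta(I+N)B=KB+\bigo(\delta)$, and $KB$ has the
positive definite symmetric part $K^\top K$. This proves the claim on the eigenvalues.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycle}}
Fix $N$ and $B$ from Lemma~\ref{lem:three} and a point $(p^0,q^0)$ of the cycle. Define
$b_0,b_1,c_0,c_1\in\R^{24}$ by
\begin{equation}\label{bc}
\begin{aligned}
b_0+\tfrac12b_1&=\one,\qquad& b_0+b_1&=(I+N)q^0,\\
c_0+\tfrac12c_1&=\one,& c_0+c_1&=(I+N^\top)p^0 .
\end{aligned}
\end{equation}
For small $\tau>0$ let
\[
A=\begin{pmatrix}
1&0&\tau&c_0^\top B&0\\
\tau&0&0&0&0\\
0&0&0&\tau^{-1}c_1^\top B&0\\
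0&0&0&-\tau^{-1}B&-\tau^2I\\
\tau^{-1}b_0&\tau^{-2}b_1&0&\tau^{-5}NB&-\tau^{-2}I
\end{pmatrix}.
\]
The blocks have sizes $1,1,1,24,24$ and are numbered $0,\dots,4$. We show that, in
suitable coordinates, \eqref{ode} reduces to \eqref{sys3} as $\tau\to0$.

\smallskip
{\em Coordinates.}
We write a real $Y\in\cN$ with positive $(0,0)$ entry as
$Y=\hat u\hat v^\top/\|\Pi(\hat u\hat v^\top)\|$, where
\begin{equation}\label{scal}
\hat u=(1,\ \tau^3u_1,\ \tau u_2,\ \tau u_3,\ \tau^5u_4),\qquad
\hat v=(1,\ \tau v_1,\ \tau^3v_2,\ \tau^4v_3,\ \tau v_4).
\end{equation}
Put $p=u_3$, $q=v_4$ and $\Omega=\dg(pq-\one)$. We let $(p,q)$ range over a small compact
neighborhood of the cycle and the other $u_j,v_j$ over a large ball. All remainders below
are smooth in these variables and in $\tau$, up to $\tau=0$.

From the pattern of $A$ we read off that $\|\Pi(\hat u\hat v^\top)\|=1+\bigo(\tau^4)$. In
$A+E$, the $(0,0)$ entry is $2+\bigo(\tau^4)$ and the $(3,4)$ block is
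$\tau^2(\Omega+\bigo(\tau^4))$. Every other nonzero entry $\tau^ja$ of $A$ becomes
$\tau^j(a+\bigo(\tau^2))$. We treat $A+E$ and $A$ together: we put $\lambda_0=2$ for
$A+E$, and $\lambda_0=1$, $\Omega=-I$ for $A$.

\smallskip
{\em Eigenvalues.}
After the similarity transformation with $\dg(1,\tau,\tau^3,\tau^4I,\tau I)$ and a
scaling of rows, the characteristic equation is
\[
\det\bigl(M+\bigo(\tau^2)-\lambda\,\dg(I_3,\tau I,\tau^2I)\bigr)=0,\quad
M=\begin{pmatrix}
\lambda_0&0&0&0&0\\1&0&0&0&0\\0&0&0&c_1^\top B&0\\0&0&0&-B&\Omega\\b_0&b_1&0&NB&-I
\end{pmatrix}.
\]
We substitute $\lambda=\ell$, $\ell/\tau$ and $\ell/\tau^2$ in turn, rescale the rows and
let $\tau\to0$. Up to sign, the limits of the determinant are
\[
(\ell-\lambda_0)\,\ell^2\det\bigl((I-\Omega N)B\bigr),\qquad
\ell^3\det\bigl(\ell I+(I-\Omega N)B\bigr),\qquad \ell^{27}(\ell+1)^{24}.
\]
Hence three eigenvalues tend to $\lambda_0,0,0$, and by Lemma~\ref{lem:three} the real
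parts of the other $48$ tend to $-\infty$, uniformly in the coordinates. The rightmost
eigenvalue is thus simple and real, tends to $\lambda_0$, and has the stated gap.

\smallskip
{\em Eigenvectors.}
Scale its left and right eigenvectors $\hat x$ and $\hat y$ like $\hat u$ and $\hat v$ in
\eqref{scal}, with coordinates $x_j$ and $y_j$. Divided by their leading powers of
$\tau$, the eigenvector equations are smooth up to $\tau=0$. There they become
$\lambda=\lambda_0$ and
\begin{align*}
\lambda y_1&=1,&\lambda y_2&=c_1^\top By_3,&By_3&=\Omega y_4,&y_4&=b_0+b_1y_1+NBy_3,\\
\lambda x_2&=1,&\lambda x_1&=b_1^\top x_4,&x_4&=\Omega x_3,&x_3&=c_0+c_1x_2+N^\top x_4 .
\end{align*}
Since $B$ and $I-\Omega N$ are invertible, the implicit function theorem shows that the
$x_j,y_j$ are smooth up to $\tau=0$. At $\tau=0$ they depend only on $\lambda_0$ and
$\Omega$, and
\begin{equation}\label{xy}
x_3=(I-N^\top\Omega)^{-1}(c_0+c_1/\lambda_0),\qquad
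y_4=(I-N\Omega)^{-1}(b_0+b_1/\lambda_0).
\end{equation}

\smallskip
{\em Dynamics.}
Here $G=-xy^\top$ is real, so real solutions stay real. For $Y=\rho uv^\top$ with unit
vectors $u,v$, equation \eqref{ode} is equivalent to (see \cite[Lemma 3.2]{GLS})
\[
\rho\dot u=(v^\top y)(I-uu^\top)x,\qquad \rho\dot v=(u^\top x)(I-vv^\top)y .
\]
Let $e_0$ be the coordinate vector of block $0$. For $\hat u=u/(e_0^\top u)$ and
$\hat v=v/(e_0^\top v)$ we get
\[
\frac{d\hat u}{dt}=\frac{(v^\top y)(e_0^\top x)}{\rho\,e_0^\top u}\,(\hat x-\hat u),\qquad
\frac{d\hat v}{dt}=\frac{(u^\top x)(e_0^\top y)}{\rho\,e_0^\top v}\,(\hat y-\hat v).
\]
At $\tau=0$ we have $u=v=x=y=e_0$ and $\rho=1$. In the coordinates \eqref{scal}, equation
\eqref{ode} is therefore a smooth $\bigo(\tau)$ perturbation of
\begin{equation}\label{lim}
\dot u_j=x_j-u_j,\qquad\dot v_j=y_j-v_j\qquad(j=1,\dots,4),
\end{equation}
with $x_j,y_j$ taken at $\tau=0$ and $\lambda_0=2$. By \eqref{bc} and \eqref{xy}, the
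equations for $(u_3,v_4)=(p,q)$ are exactly \eqref{sys3}. By (P2), system \eqref{lim} has
an attracting cycle, to which every solution starting with $(p,q)=(p^0,q^0)$ tends.

The coordinates of $Y^0$ are those of the eigenvectors of $A$. They converge as
$\tau\to0$, and by \eqref{bc} and \eqref{xy} with $\lambda_0=1$ and $\Omega=-I$, the
limit has $(p,q)=(p^0,q^0)$. By (P1), for small $\tau$ the solution issuing from $Y^0$
stays in the coordinate region and tends to an attracting cycle of \eqref{ode}. The
$(3,4)$ block of $E$ divided by its $(0,0)$ entry equals $\tau^2(\Omega+I)$, so $E$ is
not constant on this cycle. With $\tau$ now fixed, the persistence claim follows from
(P1). \qed

\section{Illustrative examples}\label{sec:ex}

In both examples the target is the rightmost eigenvalue.

\subsection{An unstable strong minimum with $\dim\cS=2n$}
For any $n\ge2$ let $A=\dg(-2,-1,\dots,-1)$, $\eps=2$,
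$f=\Re\lambda+(\Im\lambda)^2$ and
\[
\cS=\Bigl\{\begin{pmatrix}\zeta&a^*\\a&0\end{pmatrix}:\
\zeta\in\C,\ a\in\C^{n-1}\Bigr\}.
\]
At $E_\star=Y_\star=e_1e_1^\top$ we have $\lambda=0$ and $G=Y_\star$, so $\mu_\star=1$.
Nearby points of $\cS_1$ have $\zeta=(1-s^2-2\|a\|^2)^{1/2}+\iu s$ with real $s$, and
$\lambda=2(\zeta-1)+4\|a\|^2/(1+\lambda)$. Hence $F=3s^2+2\|a\|^2$ up to terms of order
three. So $E_\star$ is a strong minimum on $\cS_1$, whereas $Y_\star$ is unstable by
Theorem~\ref{thm:local}(a). The bound in Theorem~\ref{thm:local}(c) is therefore sharp
for every $n\ge2$.

\subsection{Loss of monotonicity for a cyclic shift}
Let $A\in\R^{4,4}$ be given by $(Ay)_i=y_{i+1}$, with indices modulo $4$. Let
$f=-\Re\lambda$ and $\cS=\{\dg(a_1,a_2,a_3,0):a_i\in\R\}$. Then
$Y^0=\one\one^\top/\sqrt3$ and $E^0=\Pi Y^0=\dg(1,1,1,0)/\sqrt3$. The characteristic
equation $\lambda\prod_i(\lambda-\eps a_i)=1$ is symmetric in the $a_i$. For all small
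$\eps>0$, the unique global minimizer in Proposition~\ref{prop:small} is therefore $E^0$
itself.

With $\varrho=\lambda-\eps/\sqrt3\in(0,1)$, the eigenvectors of $A+\eps E^0$ are, up to a
common positive factor,
\[
x=(\varrho^2,\varrho,1,\varrho^3)^\top,\qquad y=(1,\varrho,\varrho^2,\varrho^3)^\top .
\]
Since $\one^\top x=\one^\top y>0$, the first three diagonal entries of
$P_{Y^0}(xy^\top)$ are a constant plus a positive multiple of $x_i+y_i$, that is, of
$(1+\varrho^2,\,2\varrho,\,1+\varrho^2)$. They are not all equal, so $\dot E(0)\ne0$. The
solution issuing from $Y^0$ thus moves $E$ away from the global minimizer, and
$F(E(t))>F(E(0))$ for small $t>0$.

The same happens arbitrarily close to the stable stationary point $Y_\star$ over $E^0$.
For $0\le s\le1$ let $Y_s\in\cN$ be the positive multiple of the matrix $(x_i^sy_j^s)$.
This analytic curve joins $Y^0$ to $Y_\star$, and $\Pi Y_s=E^0$ for all $s$. The value of
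$\dot E$ at $Y_s$ is nonzero for $s=0$, hence for all but finitely many $s$. For all these
initial values $F$ increases at first. So the restriction to large $t$ in
Theorem~\ref{thm:local}(b) and the hypothesis in Theorem~\ref{thm:local}(d) cannot be
omitted.

\end{document}
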